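\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\J}{\mathcal{J}}

\title{Nearly optimal lower bounds for Tur\'an numbers of long tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C^r_\ell$ be the $r$-uniform tight cycle of length $\ell$, where $r$ divides $\ell$. Conlon conjectured that $\ex(n,C^r_\ell)=O(n^{r-1+c(r)/\ell})$, and Verstra\"ete conjectured that one can take $c(r)=2(r-1)$. Fang recently proved the upper bound $O(n^{r-1+2r^2(\log \ell)/\ell})$, whereas the deletion method gives only $\Omega(n^{r-1+(r-1)/(\ell-1)})$. We show that, up to logarithms, the quadratic dependence on $r$ is the correct one: for all $r\ge3$ and $\ell\ge r^2$,
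\[
\ex(n,C^r_\ell)=\Omega\big(n^{r-1+r^2/(40\ell\log r)}\big).
\]
Our bounds determine the excess of the Tur\'an exponent of $C^r_\ell$ over $r-1$ up to logarithmic factors, simultaneously for all $r$ and $\ell$. They also show that Conlon's conjecture cannot hold with $c(r)<(1/e-o(1))r^2/\log r$, even for very long cycles, and that Verstra\"ete's bound fails for all sufficiently long cycles when $r\ge14$.
\end{abstract}

\section{Introduction}

We call a hypergraph an \emph{$r$-graph} if each of its edges has exactly $r$ vertices. For an $r$-graph $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the maximum number of edges in an $n$-vertex $r$-graph with no copy of $F$. Erd\H{o}s~\cite{Erdos} proved that if $F$ is $r$-partite, then $\ex(n,F)=O(n^{r-\epsilon})$ for some $\epsilon>0$, and the main problem for such $F$ is to find the right exponent. Cycles are the basic test case. For graphs, the theorem of Bondy and Simonovits~\cite{BS} and a random construction give $\ex(n,C_{2k})=n^{1+\Theta(1/k)}$. This paper concerns the corresponding question for tight cycles in hypergraphs.

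For $\ell>r$, the \emph{tight cycle} $C^r_\ell$ has $\ell$ cyclically ordered vertices, and its edges are the $\ell$ sets of $r$ consecutive vertices. S\'os and Verstra\"ete asked how many edges force a tight cycle of some length. Huang and Ma~\cite{HM} showed that the answer is larger than $\binom{n-1}{r-1}$ by at least a constant factor, and B.~Janzer~\cite{Janzer} showed that it is $\Omega(n^{r-1}\log n/\log\log n)$. Sudakov and Tomon~\cite{ST} proved an upper bound of $n^{r-1+o(1)}$, which Letzter~\cite{Letzter} improved to $O(n^{r-1}(\log n)^5)$.

Less is known about a single tight cycle. If $r\nmid\ell$, then $C^r_\ell$ is not $r$-partite and $\ex(n,C^r_\ell)=\Theta(n^r)$. If $r\mid\ell$, then the deletion method gives
\begin{equation}\label{eq:deletion}
\ex(n,C^r_\ell)=\Omega\big(n^{r-1+\frac{r-1}{\ell-1}}\big).
\end{equation}
Conlon, Lee and Sidorenko~\cite{CLS} proved that the deletion exponent is not optimal for hypergraphs that violate Sidorenko's inequality. By their work and that of Conlon, Lee and Versteegen~\cite{CLV}, for odd $r$ the exponent in~\eqref{eq:deletion} can be increased by a positive amount depending on $r$ and $\ell$. Two conjectures predict that~\eqref{eq:deletion} is nevertheless close to the truth.

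\begin{conj}[Conlon, see \cite{MPS,ST}]\label{conj:Conlon}
For every $r\ge3$ there is $c(r)>0$ such that $\ex(n,C^r_\ell)=O(n^{r-1+c(r)/\ell})$ for all $\ell>r$ divisible by $r$.
\end{conj}

\begin{conj}[Verstra\"ete \cite{Verstraete}, see also \cite{Tomon}]\label{conj:V}
If $\ell>r$ is divisible by $r$, then $\ex(n,C^r_\ell)=O(n^{r-1+2(r-1)/\ell})$.
\end{conj}

For $r=2$, Conjecture~\ref{conj:V} is the Bondy--Simonovits theorem. Very recently, Fang proved Conjecture~\ref{conj:Conlon} up to a logarithmic factor in the exponent.

\begin{thm}[Fang \cite{Fang}]\label{thm:Fang}
For $r\ge3$ and every $\ell\ge2r$ divisible by $r$,
\[
\ex(n,C^r_\ell)=O\Big(n^{r-1+\frac{2(r-1)^2\log(\ell/r)}{\ell}}\Big).
\]
\end{thm}

Apart from the logarithm, the excess of the exponent over $r-1$ has order $r/\ell$ in~\eqref{eq:deletion} and in Conjecture~\ref{conj:V}, but order $r^2/\ell$ in Theorem~\ref{thm:Fang}. This leaves open which of the two is correct.

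\subsection{Our results}

We show that the answer is $r^2/\ell$, up to logarithmic factors. Our construction avoids all tight cycles up to the given length.

\begin{thm}\label{thm:main}
For all integers $r\ge3$ and $\ell\ge2r$, there are $n$-vertex $r$-graphs with
\[
\Omega\Big(n^{r-1+\frac{r^2}{20(\ell+r^2)\log r}}\Big)
\]
edges that contain no tight cycle of length at most $\ell$.
\end{thm}

Combining this with Theorem~\ref{thm:Fang} and the trivial bound $\ex(n,C^r_\ell)\le n^r$, we obtain the following.

\begin{cor}\label{cor:exponent}
For $r\ge3$ and $\ell\ge2r$ divisible by $r$, define
\[
\alpha(r,\ell)=\limsup_{n\to\infty}\log_n\ex(n,C^r_\ell)-(r-1).
\]
Then
\[
\frac{1}{40\log r}\cdot\min\Big\{1,\frac{r^2}{\ell}\Big\}\le\alpha(r,\ell)\le 2\log\ell\cdot\min\Big\{1,\frac{r^2}{\ell}\Big\}.
\]
\end{cor}

The same construction gives a better constant when $r$ is fixed and $\ell$ is large. Let
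\[
P_r(\lambda)=e^{-\lambda}\sum_{i\ge0}\frac{\lambda^{ir}}{(ir)!}
\]
be the probability that a Poisson random variable with mean $\lambda$ is divisible by $r$, and let
\[
\kappa_r=\frac{r-1}{\log r}\cdot\sup_{\lambda>0}\log\frac{1}{P_r(\lambda)}.
\]

\begin{thm}\label{thm:long}
Let $r\ge3$ and $0<\kappa<\kappa_r$. Then $\ex(n,C^r_\ell)=\Omega(n^{r-1+\kappa/\ell})$ for every sufficiently large $\ell$ divisible by $r$. Moreover:
\begin{enumerate}
\item[(a)] $\kappa_r\ge\frac{r-1}{\log r}\left(\frac re-\frac13\right)$ for all $r\ge3$;
\item[(b)] $\kappa_r>2(r-1)$ for all $r\ge14$;
\item[(c)] $\kappa_r>r-1$ for all $r\ge3$.
\end{enumerate}
\end{thm}

By (a), any constant $c(r)$ that works in Conjecture~\ref{conj:Conlon}, even just for infinitely many $\ell$, is at least $(1/e-o(1))r^2/\log r$. By (b), for each $r\ge14$ the bound in Conjecture~\ref{conj:V} fails for all but finitely many $\ell$. By (c), in every uniformity $r\geq 3$, odd or even, the term $(r-1)/(\ell-1)$ in~\eqref{eq:deletion} can be multiplied by a constant larger than $1$ for all long cycles.

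\subsection{Proof outline}

The proof has three steps. We find an $r$-graph with unusually few closed tight walks. We pass to a random subgraph and destroy its short tight cycles. Finally, we pack many images of this subgraph into a smaller vertex set.

The $r$-graph in the first step is a Kneser hypergraph. Its vertices are the $a$-subsets of a ground set of size $m=ra+w$, and its edges are the $r$-tuples of pairwise disjoint sets. A tight walk can be described as a game played by $r$ people around a table, with the ground elements as tokens. The players move in cyclic order. Each holds $a$ tokens, receives $w$ more from the previous player, and passes on $w$ of these $a+w$ tokens. Tokens only travel in one direction. So if a walk is closed, then each token has either stayed put or gone around the table a whole number of times.

We choose $w/a$ so that, in a random walk of length $\ell$, a typical token advances about $r/e$ places. Both ways of returning then have probability $e^{-\Omega(r)}$, and the walk closes up with probability only $e^{-\Omega(rm)}$. This is far smaller than the reciprocal of the number of states of the walk, as there are at most $r^m$ states. The ratio between $rm$ and $m\log r$ is the factor $r/\log r$ that we gain over~\eqref{eq:deletion}.

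The second step is the deletion method. The idea of applying it inside a host with too few homomorphic copies of the forbidden hypergraph is due to Conlon, Lee and Sidorenko~\cite{CLS}. Our host plays the role of their tensor power.

The resulting $r$-graph has large codegrees on average. However, it has few edges, because only a tiny proportion of its $(r-1)$-sets lie in an edge. B.~Janzer~\cite{Janzer} built dense hypergraphs without tight cycles from many small ones that share no $(r-1)$-set, and the third step uses the same principle. We place the copies by random maps that need not be injective, as in the random binning argument of Slepian and Wolf~\cite{SW}. This lets us shrink each vertex class to size $O(r^{m/(r-1)})$.

\subsection{Notation and structure}

All logarithms are natural. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ in the statements and proofs may depend on $r$, $\ell$ and other fixed parameters, but not on $n$ or $m$. We write $e(G)$ for the number of edges of $G$. If $G$ is $r$-partite with parts $V_1,\dots,V_r$, then $\partial_iG=\{e\setminus V_i:e\in E(G)\}$, and the members of $\partial_iG$ are the \emph{shadows of type $i$}. A \emph{closed walk} of length $\ell$ in an $r$-graph is a sequence of vertices $(v_1,\dots,v_\ell)$ in which every $r$ cyclically consecutive terms form an edge. A tight cycle is thus given by a closed walk with distinct vertices.

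In a closed walk of an $r$-partite $r$-graph, $v_t$ and $v_{t+r}$ always lie in the same part. Hence so do $v_t$ and $v_{t+g}$, where $g=\gcd(r,\ell)$, and this forces $g=r$. So an $r$-partite $r$-graph contains $C^r_\ell$ only if $r\mid\ell$.

In Section~\ref{sec:kneser} we count closed walks in Kneser hypergraphs. In Section~\ref{sec:packing} we carry out the deletion and packing steps, and obtain a general lower bound. In Section~\ref{sec:bounds} we deduce Theorems~\ref{thm:main} and~\ref{thm:long}.

\section{Closed walks in Kneser hypergraphs}\label{sec:kneser}

Let $r\ge3$, let $a$ and $w$ be positive integers, and put
\[
m=ra+w,\qquad \theta=\frac{w}{a+w}.
\]
Let $K=K_r(a,w)$ be the $r$-partite $r$-graph whose parts $V_1,\dots,V_r$ are disjoint copies of $\binom{[m]}{a}$, and in which $A_1\in V_1,\dots,A_r\in V_r$ form an edge if and only if they are pairwise disjoint as subsets of $[m]$. Define
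\[
D=\binom{a+w}{a},\qquad N=\prod_{j=1}^{r-1}\binom{(j+1)a+w}{a}.
\]

\begin{prop}\label{prop:basic}
For every $i\in[r]$ the following hold.
\begin{enumerate}
\item[(a)] $|\partial_iK|=N\le r^m$, and each shadow lies in exactly $D$ edges. In particular, $e(K)=ND$.
\item[(b)] Let $\sigma\in\partial_iK$ and $S\subseteq[r]\setminus\{i\}$. Then at most $N^{|S|/(r-1)}$ members of $\partial_iK$ agree with $\sigma$ in every part $V_j$ with $j\notin S\cup\{i\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $r-1-s$ pairwise disjoint $a$-sets, where $0\le s\le r-1$. They leave $(s+1)a+w$ elements of $[m]$ uncovered. So the number of ways to add an ordered list of $s$ further $a$-sets, keeping all sets disjoint, is
\[
\prod_{j=1}^{s}\binom{(j+1)a+w}{a}.
\]
For $s=r-1$ this shows that $|\partial_iK|=N$. The factors increase with $j$, so the product of the first $s$ of them is at most $N^{s/(r-1)}$, which proves (b). A shadow is determined by recording, for each $x\in[m]$, which of its $r-1$ sets contains $x$, if any. Hence $N\le r^m$. Finally, a shadow leaves $a+w$ elements uncovered, so it lies in $D$ edges.
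\end{proof}

For $k\ge2$ and $0<\theta<1$, define
\begin{equation}\label{eq:u}
u_k(\theta)=\sum_{i=0}^{k}\binom{k-i+ir}{ir}\theta^{ir}(1-\theta)^{k-i}.
\end{equation}
This quantity has the following meaning. Consider a random walk on the integers that starts at $0$ and has independent steps, equal to $1$ with probability $\theta$ and to $r$ with probability $1-\theta$. The walk visits $kr$ if and only if, for some $0\le i\le k$, its first $k-i+ir$ steps consist of $ir$ steps of size $1$ and $k-i$ steps of size $r$. These events are disjoint, because the walk is strictly increasing. So $u_k(\theta)$ is the probability that the walk visits $kr$.

\begin{lem}\label{lem:walks}
Let $\ell=kr$ with $k\ge2$. The number of closed walks of length $\ell$ in $K$ is at most
\[
r!\,(m+1)^{\ell}\,N D^{\ell}\,u_k(\theta)^m.
\]
\end{lem}

\begin{proof}
A closed walk is determined by the parts containing its first $r$ vertices, for which there are $r!$ choices, together with a sequence $(A_1,\dots,A_\ell)$ of $a$-subsets of $[m]$ in which any $r$ cyclically consecutive sets are pairwise disjoint. There are $N$ choices for the last $r-1$ sets. Fix one such choice, and write $A_t=A_{\ell+t}$ for $2-r\le t\le0$. Let $Z$ be the number of sequences with these last $r-1$ sets. We must show that
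\begin{equation}\label{eq:Z}
Z\le\big((m+1)D\big)^\ell u_k(\theta)^m.
\end{equation}

We compare these sequences with a random process in which the ground elements behave independently. Put $X_t=A_t$ for $2-r\le t\le0$. For $t=1,2,\dots$, let
\[
Y_t=[m]\setminus(X_{t-r+1}\cup\dots\cup X_{t-1}),
\]
and let $X_t$ contain each element of $Y_t$ independently with probability $1-\theta$. Let $E$ be the event that $X_{\ell+t}=X_t$ for all $2-r\le t\le0$.

We first bound $\Pr[E]$ from below. Take a sequence $(A_1,\dots,A_\ell)$ counted by $Z$. If $X_s=A_s$ for all $s<t$, where $t\le\ell$, then $|Y_t|=a+w$ and $A_t\subseteq Y_t$. Therefore
\[
\Pr[X_1=A_1,\dots,X_\ell=A_\ell]=\big((1-\theta)^a\theta^w\big)^\ell.
\]
Since $(a+w)\theta=w$, the binomial distribution with parameters $a+w$ and $\theta$ has its mode at $w$. Thus $D(1-\theta)^a\theta^w\ge1/(a+w+1)\ge1/(m+1)$. Different sequences give disjoint events, each contained in $E$, so
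\begin{equation}\label{eq:lowerE}
\Pr[E]\ge Z\big((m+1)D\big)^{-\ell}.
\end{equation}

Next we bound $\Pr[E]$ from above. For $x\in[m]$, let $E_x$ be the event that, for all $2-r\le t\le0$, we have $x\in X_{\ell+t}$ if and only if $x\in X_t$. The event $E_x$ depends only on the random choices made for $x$. So the events $E_x$ are independent, and their intersection is $E$.

Fix $x$ and let $R_x=\{t\ge1:x\in Y_t\}$. Suppose that $t\in R_x$. With probability $\theta$ we have $x\notin X_t$, and then $t+1\in R_x$. Otherwise $x\in X_t$. In that case $x$ lies in none of $Y_{t+1},\dots,Y_{t+r-1}$, hence in none of $X_{t+1},\dots,X_{t+r-1}$, and the next element of $R_x$ is $t+r$. So the gaps between consecutive elements of $R_x$ are the steps of the random walk described after~\eqref{eq:u}.

The least element $\tau$ of $R_x$ is not random. We have $\tau=t+r$ if $x\in X_t$ for some $2-r\le t\le0$, and $\tau=1$ if there is no such $t$. If $E_x$ holds, the same reasoning applied $\ell$ steps later gives $\tau+\ell\in R_x$. Hence $\Pr[E_x]\le u_k(\theta)$, and so $\Pr[E]\le u_k(\theta)^m$. Together with~\eqref{eq:lowerE}, this proves~\eqref{eq:Z}.
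\end{proof}

\section{Deletion and packing}\label{sec:packing}

The goal of this section is the following general lower bound.

\begin{thm}\label{thm:general}
Let $r\ge3$, let $\theta\in(0,1)$ be rational, and let $\J$ be a nonempty finite set of integers, each at least $2$. Suppose that
\begin{equation}\label{eq:gamma}
0<\gamma<\frac{r-1}{(kr-1)\log r}\cdot\log\frac1{u_k(\theta)}\qquad\text{for all }k\in\J.
\end{equation}
Then there are $r$-partite $r$-graphs with $n$ vertices and $\Omega(n^{r-1+\gamma})$ edges that contain no $C^r_{kr}$ with $k\in\J$.
\end{thm}

We begin with the deletion step.

\begin{lem}\label{lem:deletion}
Under the hypotheses of Theorem~\ref{thm:general}, suppose that $w/(a+w)=\theta$ and that $m=ra+w$ is sufficiently large. Let $d=r^{\gamma m/(r-1)}$. Then $K_r(a,w)$ has a subgraph with at least $Nd/2$ edges that contains no $C^r_{kr}$ with $k\in\J$.
\end{lem}

\begin{proof}
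By~\eqref{eq:gamma}, the quantity $d^{kr-1}u_k(\theta)^m$ decays exponentially in $m$ for each $k\in\J$. So for large $m$,
\begin{equation}\label{eq:small}
\sum_{k\in\J}r!\,(m+1)^{kr}d^{kr-1}u_k(\theta)^m\le\frac12.
\end{equation}

We first check that $d\le D$. Fix $k\in\J$. Every edge of $K$ gives a closed walk of length $kr$, obtained by listing its vertices $k$ times. Lemma~\ref{lem:walks} and~\eqref{eq:small} therefore give
\[
ND\le r!\,(m+1)^{kr}ND^{kr}u_k(\theta)^m\le ND\,(D/d)^{kr-1},
\]
and so $d\le D$.

Keep each edge of $K$ independently with probability $d/D$. The expected number of edges kept is $Nd$. A copy of $C^r_{kr}$ has $kr$ distinct edges. So by Lemma~\ref{lem:walks} and~\eqref{eq:small}, the expected number of surviving copies of cycles $C^r_{kr}$ with $k\in\J$ is at most
\[
\sum_{k\in\J}r!\,(m+1)^{kr}Nd^{kr}u_k(\theta)^m\le\frac{Nd}{2}.
\]
Take an outcome in which the number of edges exceeds the number of such copies by at least $Nd/2$, and delete one edge from each copy.
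\end{proof}

The next lemma turns the average codegree $e(G)/N$ of a subgraph $G\subseteq K$ into an edge count, without creating new tight cycles.

\begin{lem}\label{lem:packing}
Let $G$ be a subgraph of $K_r(a,w)$, let $q\ge8r^2N^{1/(r-1)}$ be an integer, and let $G^*$ be the vertex-disjoint union of $M=\lfloor q^{r-1}/(4rN)\rfloor$ copies of $G$. Then there are an $r$-partite $r$-graph $H$ with parts of size $q$ and a map $f:V(G^*)\to V(H)$ such that
\begin{enumerate}
\item[(a)] $e(H)\ge \dfrac{q^{r-1}e(G)}{16rN}$;
\item[(b)] every closed walk of length $\ell>r$ in $H$ is the image under $f$ of a closed walk of length $\ell$ in $G^*$.
\end{enumerate}
In particular, if $G$ is $C^r_\ell$-free, then so is $H$.
\end{lem}

\begin{proof}
We have $q^{r-1}/(4rN)\ge1$, so $M\ge q^{r-1}/(8rN)$. Let $U_1,\dots,U_r$ be disjoint sets of size $q$. Define $f$ by sending each vertex in the $i$th part of $G^*$ to a uniformly random element of $U_i$, independently for all vertices. Call a shadow $\sigma\in\partial_iG^*$ \emph{ambiguous} if $f(\sigma')=f(\sigma)$ for some $\sigma'\in\partial_iG^*$ with $\sigma'\ne\sigma$.

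Fix $\sigma\in\partial_iG^*$. If $\sigma'\in\partial_iG^*$ differs from $\sigma$ in exactly $s$ parts, then $f(\sigma')=f(\sigma)$ with probability $q^{-s}$. There are at most $MN$ shadows of type $i$ in the other copies of $G$, and each differs from $\sigma$ in all $r-1$ parts. By Proposition~\ref{prop:basic}(b), at most $\binom{r-1}{s}N^{s/(r-1)}$ shadows of type $i$ in the same copy differ from $\sigma$ in exactly $s$ parts. Hence
\[
\Pr[\sigma\text{ is ambiguous}]\le\frac{MN}{q^{r-1}}+\sum_{s=1}^{r-1}\binom{r-1}{s}\Big(\frac{N^{1/(r-1)}}{q}\Big)^{s}\le\frac1{4r}+\Big(1+\frac1{8r^2}\Big)^{r-1}-1\le\frac1{2r}.
\]

Call an edge of $G^*$ \emph{good} if none of its $r$ shadows is ambiguous. Each edge is good with probability at least $1/2$, so we can fix $f$ for which there are at least $Me(G)/2$ good edges. Let $H$ be the $r$-graph on $U_1\cup\dots\cup U_r$ whose edges are the images of the good edges. Two good edges with the same image have the same shadow of type $1$ and the same shadow of type $2$, so they are equal. This proves (a).

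For (b), let $(v_1,\dots,v_\ell)$ be a closed walk in $H$, with indices taken modulo $\ell$. Let $e_t$ be the unique good edge with $f(e_t)=\{v_t,\dots,v_{t+r-1}\}$. Each of $e_t$ and $e_{t+1}$ has a shadow that is mapped to $\{v_{t+1},\dots,v_{t+r-1}\}$. These two shadows have the same type and are not ambiguous, so they are equal. It follows that, for every $t$, the vertex of $e_s$ that is mapped to $v_t$ is the same for all $s\in\{t-r+1,\dots,t\}$. Call this vertex $x_t$. Then $e_t=\{x_t,\dots,x_{t+r-1}\}$ for all $t$. So $(x_1,\dots,x_\ell)$ is a closed walk in $G^*$ with $f(x_t)=v_t$, which proves (b).

If the vertices $v_t$ are distinct, then so are the vertices $x_t$. They then form a copy of $C^r_\ell$ in $G^*$, which lies in a single copy of $G$ because it is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix positive integers $a_0$ and $w_0$ with $w_0/(a_0+w_0)=\theta$. Let $n$ be large and $q=\lfloor n/r\rfloor$. Let $(a,w)$ be the largest integer multiple of $(a_0,w_0)$ for which $m=ra+w$ satisfies
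\[
8r^2\cdot r^{m/(r-1)}\le q.
\]
Consecutive multiples change $m$ by a constant, so $r^{m/(r-1)}=\Omega(n)$. In particular, $m\to\infty$ as $n\to\infty$, and $d=r^{\gamma m/(r-1)}=\Omega(n^\gamma)$.

Let $G$ be the subgraph given by Lemma~\ref{lem:deletion}. Since $N\le r^m$, we can apply Lemma~\ref{lem:packing} to $G$ and $q$. We obtain an $r$-partite $r$-graph on $rq\le n$ vertices that contains no $C^r_{kr}$ with $k\in\J$, and that has at least
\[
\frac{q^{r-1}}{16rN}\cdot\frac{Nd}{2}=\Omega(n^{r-1+\gamma})
\]
edges. Adding isolated vertices completes the proof.
\end{proof}

\section{Lower bounds for tight cycles}\label{sec:bounds}

It remains to choose $\theta$ and to estimate $u_k(\theta)$.

\begin{lem}\label{lem:u}
If $r\ge3$, $k\ge2$ and $0<\theta\le\frac{r}{10(k+r)}$, then $u_k(\theta)\le e^{-4k\theta/5}$.
\end{lem}

\begin{proof}
Let $x=e\theta(k+r)/r$ and $y=x^r/(1-\theta)$. For $1\le i\le k$ we have
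\[
\binom{k-i+ir}{ir}\theta^{ir}\le\Big(\frac{e\theta(k+ir)}{ir}\Big)^{ir}\le x^{ir}.
\]
So by~\eqref{eq:u}, $u_k(\theta)\le(1-\theta)^k\sum_{i\ge0}y^i$.

Since $x\le e/10$, $\theta\le1/10$ and $r\ge3$, we have $y\le\frac{10}{9}(e/10)^2x<0.083x$. In particular, $y<0.023$. Moreover,
\[
x=ek\theta\Big(\frac1r+\frac1k\Big)\le\frac{5e}{6}k\theta<2.27k\theta.
\]
Hence $y<0.19k\theta$ and $y/(1-y)<k\theta/5$. Therefore
\[
u_k(\theta)\le e^{-k\theta}\Big(1+\frac{k\theta}{5}\Big)\le e^{-4k\theta/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\J=\{2,\dots,\lfloor\ell/r\rfloor\},\qquad\theta=\frac{r^2}{10(\ell+r^2)},\qquad\gamma=\frac{\theta}{2\log r}=\frac{r^2}{20(\ell+r^2)\log r}.
\]
For each $k\in\J$ we have $kr\le\ell$, so $\theta\le r/(10(k+r))$. By Lemma~\ref{lem:u},
\[
\frac{r-1}{(kr-1)\log r}\cdot\log\frac1{u_k(\theta)}>\frac{r-1}{r}\cdot\frac{4\theta}{5\log r}\ge\frac{8\theta}{15\log r}>\gamma.
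\]
Theorem~\ref{thm:general} now gives an $r$-partite $r$-graph with $n$ vertices and $\Omega(n^{r-1+\gamma})$ edges that contains no $C^r_{kr}$ with $k\in\J$. Being $r$-partite, it also contains no tight cycle whose length is not divisible by $r$. So it has no tight cycle of length at most $\ell$.
\end{proof}

For long cycles we use the Poisson limit of $u_k$.

\begin{lem}\label{lem:poisson}
For fixed $r\ge3$ and $\lambda>0$, we have $u_k(\lambda/k)\to P_r(\lambda)$ as $k\to\infty$.
\end{lem}

\begin{proof}
Put $\theta=\lambda/k$ in~\eqref{eq:u}, where $k>\lambda$. For fixed $i$, the $i$th term tends to $e^{-\lambda}\lambda^{ir}/(ir)!$. Since $k-i+ir\le kr$ for $i\le k$, this term is always at most $(r\lambda)^{ir}/(ir)!$, which is summable over $i$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
As $P_r$ is continuous, there is a rational $\lambda>0$ with $\kappa<\frac{r-1}{\log r}\log\frac1{P_r(\lambda)}$. By Lemma~\ref{lem:poisson}, for all sufficiently large $k$, condition~\eqref{eq:gamma} holds with $\J=\{k\}$, $\theta=\lambda/k$ and $\gamma=\kappa/(kr)$. Theorem~\ref{thm:general} gives $\ex(n,C^r_{kr})=\Omega(n^{r-1+\kappa/(kr)})$. We now prove the three estimates for $\kappa_r$.

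\medskip
\noindent(a) Take $\lambda=r/e$. By Stirling's bound, $z:=\lambda^r/r!\le1/\sqrt{2\pi r}<1/4$. Since $(ir)!\ge(r!)^i$,
\[
P_r(r/e)\le e^{-r/e}\sum_{i\ge0}z^i\le\frac43e^{-r/e}\le e^{-r/e+1/3}.
\]

\medskip
\noindent(b) It suffices to find $\lambda$ with $P_r(\lambda)<r^{-2}$. The function $r/e-1/3-2\log r$ is increasing for $r\ge6$. It is positive at $r=16$, since $16/e-1/3>5.55>2\log16$. So (a) covers all $r\ge16$.

For $r\in\{14,15\}$ take $\lambda=6$. We have $e^6>403$, $6^{14}/14!<0.9$, $6^{15}/15!<0.36$ and $\sum_{j\ge28}6^j/j!<0.01$. Hence
\[
P_{14}(6)<\frac{1.91}{403}<\frac1{14^2},\qquad P_{15}(6)<\frac{1.37}{403}<\frac1{15^2}.
\]

\medskip
\noindent(c) It suffices to find $\lambda$ with $P_r(\lambda)<1/r$. Let $\phi=2\pi/r$ and $\omega=e^{\mathrm{i}\phi}$. Among the $r$th roots of unity other than $1$, the two distinct roots $\omega$ and $\omega^{-1}$ have the largest real part. So as $\lambda\to\infty$,
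\[
rP_r(\lambda)=\sum_{j=0}^{r-1}e^{\lambda(\omega^j-1)}=1+2e^{-\lambda(1-\cos\phi)}\big(\cos(\lambda\sin\phi)+o(1)\big).
\]
Since $\sin\phi>0$, there are arbitrarily large $\lambda$ with $\cos(\lambda\sin\phi)=-1$. Any sufficiently large such $\lambda$ has $rP_r(\lambda)<1$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item The two bounds in Corollary~\ref{cor:exponent} still differ by a factor of order $\log r\cdot\log\ell$. For fixed $r$, removing the factor $\log\ell$ from the upper bound is Conjecture~\ref{conj:Conlon}, which we do not settle. The factor $\log r$ in the lower bound is the cost of recording which of the $r$ sets contains a given ground element. We do not know whether another host can avoid this cost.

\item The construction also shows that long tight cycles are far from satisfying Sidorenko's inequality. Let $t_F(H)$ be the probability that a random map $V(F)\to V(H)$ is a homomorphism, and let $K^r_r$ be a single edge. Following Nie and Spiro~\cite{NS}, let $s(F)$ be the supremum of the numbers $s$ such that $t_F(H)=t_{K^r_r}(H)^s>0$ for some $r$-graph $H$. Sidorenko's inequality for $C^r_\ell$ would say that $s(C^r_\ell)\le\ell$.

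\begin{thm}
For every $r\ge3$,
\[
\liminf_{k\to\infty}\big(s(C^r_{kr})-kr\big)\ge\kappa_r-(r-1).
\]
The right-hand side is positive, and it is at least $(1/e-o(1))r^2/\log r$ as $r\to\infty$.
\end{thm}

\begin{proof}
Fix $\ell=kr$ and a rational $\theta\in(0,1)$, and suppose that
\[
g:=\frac{r-1}{\log r}\log\frac1{u_k(\theta)}-(r-1)>0.
\]
Let $m\to\infty$ with $w/(a+w)=\theta$. Apply Lemma~\ref{lem:packing} with $G=K$ and $q=\lceil8r^2r^{m/(r-1)}\rceil$ to obtain $H$. By part (a) of that lemma, $p:=t_{K^r_r}(H)=\Omega(D/q)$. By part (b) and Lemma~\ref{lem:walks}, $H$ has at most $q^{r-1+o(1)}D^\ell u_k(\theta)^m=q^{-g+o(1)}D^\ell$ closed walks of length $\ell$. Since $p=\Omega(1/q)$, it follows that
\[
0<t_{C^r_\ell}(H)\le p^\ell q^{-g+o(1)}\le p^{\ell+g-o(1)}.
\]
Thus $s(C^r_\ell)\ge\ell+g$. Now take $\theta=\lambda/k$ for rational $\lambda$, and use Lemma~\ref{lem:poisson} and Theorem~\ref{thm:long}.
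\end{proof}

\item Our results do not decide Conjecture~\ref{conj:V} for $3\le r\le13$. The case $r=3$, in which the conjectured bound is $O(n^{2+4/\ell})$, seems the most interesting.
\end{itemize}

\end{document}
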